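\documentclass[a4paper,10pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\AF}{\mathrm{AF}}
\newcommand{\FOt}{\mathrm{FO}^2}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\WO}{\mathcal{WO}}
\newcommand{\Ofin}{\mathcal{O}_{\mathit{fin}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\link}{\mathit{link}}
\newcommand{\Cyc}{\mathit{Cyc}}
\newcommand{\NExp}{\textnormal{\textsc{NExpTime}}}

\begin{document}

\title{The Adjacent Fragment over Structures with Built-in Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

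\begin{abstract}
\noindent
The adjacent fragment $\AF$ is a decidable fragment of first-order logic that
extends both two-variable logic $\FOt$ and the fluted fragment. Bednarczyk,
Kojelis and Pratt-Hartmann asked whether it stays decidable with built-in
relations such as linear orders and equivalences. We answer this for all binary
built-in relations at once: $\AF$ is decidable over a class of binary structures
if and only if $\FOt$ is. In particular, $\AF$ is decidable with two linear
orders and with two equivalence relations, and order-invariance of adjacent
sentences is decidable. Over linear orders, well-orders and finite linear orders,
we show that the $k$-variable fragment is in $(k-2)$-\NExp{} for all $k\geq 3$, so
the three-variable fragment is \NExp-complete. The restriction to binary
relations is necessary: one built-in cyclic order makes $\AF$ undecidable.
\end{abstract}

\section{Introduction}

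Two-variable logic $\FOt$ and the fluted fragment obtain decidability in
different ways. The former bounds the number of variables and is
\NExp-complete \cite{GKV97}. The latter fixes the order in which variables occur
in atoms and is \textsc{Tower}-complete \cite{PST19}. The \emph{adjacent
fragment} $\AF$ of Bednarczyk, Kojelis and Pratt-Hartmann \cite{BKP23,BKP25}
extends both. Its variables $x_1,x_2,\ldots$ are quantified in the order of their
indices, and neighbouring arguments of an atom must have indices that differ by at
most one. Thus $p(x_1x_2x_3x_2)$ is allowed, but $q(x_1x_3)$ is not; see
Section~\ref{prelim} for the definition. The article \cite{BKP25} shows that the
$k$-variable fragment $\AF^k$ is in $(k-1)$-\NExp. It also shows that admitting
any further argument sequence leads to undecidability.

Like $\FOt$, the adjacent fragment cannot express transitivity. Orders and
equivalences must therefore be supplied as \emph{built-in} relations. For $\FOt$
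this has been studied in depth. The logic is decidable with one linear order
\cite{Otto01}, with two linear orders \cite{ZH16,TZ22} and with two equivalence
relations \cite{KO12,KMPT14}. It is undecidable with three relations of either
kind \cite{Kie11,KO12}. For one transitive relation see \cite{PH18,Trans26}, and
for the current picture on orders and successors see \cite{BKS26}.

Such results do not automatically extend to logics with more variables. The
uniform one-dimensional fragment is decidable with a linear order \cite{IK18}, and
the fluted fragment with one transitive relation or two equivalences \cite{PT22}.
On the other hand, conjunctions of sentences of Maslov's class become undecidable
with one transitive relation or two equivalences \cite{Fiuk26}. For the adjacent
fragment, the question was raised in \cite[Section~6]{BKP23}: does $\AF$ remain
decidable under the semantic constraints that $\FOt$ tolerates?

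In this article we show that it always does. Every adjacent sentence can be
translated into a two-variable sentence such that exactly the same binary
structures expand to models of the two (Theorem~\ref{collapse}). Hence $\AF$ and
$\FOt$ are decidable over the same classes of binary structures. For one linear
order we prove a sharper result. Over linear orders, well-orders and finite linear
orders, $\AF^k$ is in $(k-2)$-\NExp{} for $k\geq 3$ (Theorem~\ref{ordered}). This
is one exponential less than the translation and Otto's theorem \cite{Otto01}
would give, and it is optimal for $k=3$. Finally, we show that the transfer fails
for ternary relations. A cyclic order has no effect on $\FOt$, but it makes
$\AF^4$ undecidable (Theorem~\ref{cyclic}).

Our proofs build on earlier techniques. Removing one variable at a time, at
exponential cost, is the strategy of \cite{PST19,BKP23,BKP25}. From the latter two
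papers we also take the use of primitive generators \cite{PH24}, of predicates
that mark palindromes, and of substitution instances for non-primitive tuples. The
closest precursor of our Lemma~\ref{step} is the treatment of equality in
\cite[Section~5]{BKP25}, which is aimed at satisfiability without built-in
relations. We need an explicit guarantee that the domain and the built-in
relations survive each step. We also need the last step to produce a sentence of a
particular shape. We therefore give a self-contained construction, based on finite
tables. The tables are obtained with the kings and circular witnessing of
\cite{GKV97}. For ordered structures we describe a model by finitely many
intervals with repeated contents, and treat the three classes of orders in
parallel, as in \cite{Otto01,IK18}.

The paper is organized as follows. Section~\ref{prelim} fixes notation and states
the facts on words that we use. Section~\ref{analysing} extracts tables from a
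model and axiomatizes their properties. Section~\ref{reducing} contains the main
results, and Section~\ref{undecidable} the undecidability result. The longer
proofs are in the appendices.

\section{Preliminaries}\label{prelim}

Vocabularies are relational and may contain nullary symbols. Equality is always
available and counts as a binary predicate in atoms. Structures are nonempty, and
the domain of $\fA$ is $A$. We treat tuples as words and write $\tilde u$ for the
reversal of $u$. We put $[n]=\{1,\ldots,n\}$.

A map $f:[n]\to[k]$ is \emph{adjacent} if $|f(i+1)-f(i)|\leq 1$ for all $i<n$.
The image of such a map is an interval, and adjacent maps are closed under
composition. For a word $u=u_1\cdots u_k$, let $u^f=u_{f(1)}\cdots u_{f(n)}$. An
\emph{adjacent $k$-atom} is an atom $p(\bx^f)=p(x_{f(1)}\cdots x_{f(n)})$ with
$f:[n]\to[k]$ adjacent. Following \cite{BKP25}, we let $\AF^{[k]}$, for $k\geq 0$,
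be the least sets of formulae such that the following hold.
\begin{enumerate}
\item $\AF^{[k]}$ contains the adjacent $k$-atoms and is closed under Boolean
connectives.
\item If $\chi\in\AF^{[k+1]}$, then $\exists x_{k+1}\chi$ and
$\forall x_{k+1}\chi$ belong to $\AF^{[j]}$ for all $j\geq k$.
\end{enumerate}
The logic $\AF$ is the union of these sets, and $\AF^k$ consists of its formulae
that use only $x_1,\ldots,x_k$.

We write $\fA\models\chi[u]$ if $\chi$ holds when each $x_i$ denotes $u_i$. Let
$\chi\in\AF^n$ be quantifier-free and $h:[n]\to[k]$ adjacent. Replacing each $x_i$
by $x_{h(i)}$ gives a formula $\chi^h\in\AF^k$, and
\[
\fA\models\chi^h[u]\quad\text{iff}\quad\fA\models\chi[u^h].
\]

Let $\tau$ be a vocabulary. Two sentences are \emph{$\tau$-equivalent} if the
$\tau$-structures that expand to a model of one are exactly those that expand to a
model of the other. Symbols introduced in our constructions are always fresh, and
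in particular not in $\tau$.

A sentence of $\AF^{\ell+1}$, where $\ell\geq 1$, is in \emph{normal form} if it is
\begin{equation}\label{nf}
\bigwedge_{i\in[r]}\forall x_1\ldots\forall x_\ell\exists x_{\ell+1}\,\gamma_i
\ \wedge\ \forall x_1\ldots\forall x_{\ell+1}\,\delta,
\end{equation}
where $r\geq 1$ and the formulae $\gamma_i$ and $\delta$ are quantifier-free. The
next two propositions are standard \cite{BKP25,GKV97}. We recall the constructions
because we need $\tau$-equivalence and not just equisatisfiability.

\begin{proposition}\label{normalform}
Every sentence of $\AF^{\ell+1}$ can be converted in polynomial time into a
$\tau$-equivalent sentence of $\AF^{\ell+1}$ in normal form.
\end{proposition}
\begin{proof}
Write $\forall$ as $\neg\exists\neg$. Replace an innermost subformula
$\exists x_{j+1}\chi$ by a fresh atom $p(x_1\cdots x_j)$, and add the universal
closures of $\exists x_{j+1}(p(x_1\cdots x_j)\to\chi)$ and
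$\chi\to p(x_1\cdots x_j)$. Repeat until the original sentence is propositional.
Then shift the indices in each added conjunct by $\ell-j$, insert vacuous
quantifiers and merge the universal conjuncts.
\end{proof}

\begin{proposition}\label{arity}
Suppose all symbols of $\tau$ are unary or binary. Every normal form sentence of
$\AF^2$ can be converted in polynomial time into a $\tau$-equivalent one with only
unary and binary symbols.
\end{proposition}
\begin{proof}
Replace a nullary symbol by a unary one that is required to be constant. For $p$
of arity at least three, consider the maps $f$ such that $p(\bx^f)$ or
$p(\bx^{3-f})$ occurs. Introduce a binary symbol $p_f$ for each of them, and
replace $p(\bx^f)$ by $p_f(x_1x_2)$. For all such $f,g$, add the universal axioms
$p_f(x_1x_2)\leftrightarrow p_{3-f}(x_2x_1)$ and
$p_f(x_1x_1)\leftrightarrow p_g(x_1x_1)$. If $f$ is constantly $1$, add also
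$p_f(x_1x_2)\leftrightarrow p_f(x_1x_1)$. These axioms say that the truth value of
$p_f(ab)$ depends only on the word $(ab)^f$, so $p$ can be recovered.
\end{proof}

\subsection{Structure classes}

Let $\cK$ be a class of $\tau$-structures. A sentence is \emph{satisfiable over
$\cK$} if some member of $\cK$ expands to a model of it. The symbols of $\tau$ are
the \emph{built-in} ones, and the sentence may use any further symbols. This
applies also to sentences of $\FOt$. We call $\tau$ and $\cK$ \emph{binary} if all
symbols of $\tau$ are unary or binary.

For $\tau=\{<\}$, we write $\cO$, $\WO$ and $\Ofin$ for the classes of strict
linear orders, well-orders and finite linear orders.

\subsection{Primitive words}

A word $u$ \emph{generates} $z$ if $z=u^f$ for a surjective adjacent map $f$. A
word is \emph{primitive} if no shorter word generates it. Every word has a
primitive generator. A \emph{defect} of $w$ is a pair $(i,j)$ with $i<j$ such that
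$w_i\cdots w_j$ is a palindrome. For a set $D$ of pairs of positions, $D^*$ is the
least equivalence relation on positions that contains $D$.

\begin{theorem}[{\cite[Theorems 1 and 4]{PH24}}]\label{words}\leavevmode
\begin{enumerate}
\item[(i)] The primitive generator of a word is unique up to reversal.
\item[(ii)] Let $w$ be a primitive word of length $k$ with set of defects $D$, and
let $f,g:[n]\to[k]$ be surjective and adjacent. Then $w^f=w^g$ iff
$(f(t),g(t))\in D^*$ for all $t\in[n]$.
\end{enumerate}
\end{theorem}

The \emph{primitive length} of a word is the length of its primitive generators.
If $f$ is adjacent, then $u^f$ is generated by a factor of $u$. Its primitive
length is therefore at most the size of the image of $f$.

No defect of a primitive word involves the first or the last position. Indeed,
suppose $w$ begins with a palindrome of length $d\geq 2$. Deleting the first
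$\lfloor d/2\rfloor$ letters then leaves a word that generates $w$. The argument
for suffixes is symmetric.

\section{Analysing models of adjacent sentences}\label{analysing}

Throughout this section, $\ell\geq 2$ and $\varphi$ is a sentence of the form
\eqref{nf}. We write words of length $\ell+1$ as $amb$, where $a$ and $b$ are
elements and the \emph{middle} $m$ has length $\ell-1$. Once $m$ is fixed,
$\varphi$ is a two-variable condition on the ends $a$ and $b$. We shall compress a
solution of this condition into a colouring of the ends and a finite table indexed
by pairs of colours. The colour of $a$ depends only on $am$, and the table depends
only on $m$. Both can thus be described with $\ell$ variables.

\subsection{Choosing representatives}

\begin{lemma}\label{compress}
Let $\sim$ be an equivalence relation with at most $q$ classes on a nonempty set
$A$, and let $g_1,\ldots,g_s:A\to A$, where $s\geq 1$. There are a set
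$W\subseteq A$ with $|W|\leq 3s(s+1)q$ and maps $\pi:A\to W$ and
$\sigma:W^2\to A^2$ with the following properties.
\begin{enumerate}
\item[(i)] $\pi(a)\sim a$ for all $a\in A$. For $u\in W$ we have $\pi(u)=u$ and
$\sigma(u,u)=(u,u)$.
\item[(ii)] If $\sigma(u,v)=(a,b)$, then $a\sim u$, $b\sim v$ and
$\sigma(v,u)=(b,a)$.
\item[(iii)] For all $u\in W$ and $j\in[s]$, some $v\in W$ has
$\sigma(u,v)=(u,g_j(u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an element a \emph{king} if its class has fewer than $3s$ elements, and a
\emph{pawn} otherwise. In each class $X$ of pawns, choose distinct elements
$e(X,z,j)$ for $z\in\mathbb{Z}_3$ and $j\in[s]$. Let $W$ consist of these
elements, the kings, and the images of the kings under the maps $g_j$. Each class
accounts for at most $3s(s+1)$ members of $W$. Since $W$ meets every class, a map
$\pi$ as in (i) exists.

Give $e(X,z,j)$ the \emph{phase} $z$, and give the other pawns of $W$ the phase
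$0$. Suppose $u\in W$ is a pawn of phase $z$ and $g_j(u)$ is a pawn in the class
$X$. For $v=e(X,z+1,j)$, put
\[
\sigma(u,v)=(u,g_j(u)),\qquad \sigma(v,u)=(g_j(u),u).
\]
Here $u\neq v$. The phases tell which member of $\{u,v\}$ is $u$, and $v$
determines $j$, so no pair receives two values. On all other pairs let $\sigma$ be
the identity. Now (i) and (ii) hold, and so does (iii) when $u$ and $g_j(u)$ are
pawns. If one of them is a king, then $v=g_j(u)$ lies in $W$ and
$\sigma(u,v)=(u,v)$.
\end{proof}

\subsection{Table axioms}\label{axioms}

The \emph{mirror image} $\tilde\alpha$ of an atom $\alpha$ is obtained by
replacing each $x_i$ by $x_{\ell+2-i}$. Thus $\tilde\alpha$ holds at $\tilde w$
iff $\alpha$ holds at $w$. Let $\Lambda$ consist of the atoms of $\varphi$ and
their mirror images, and put
\[
q=\ell\cdot 2^{2\ell|\Lambda|},\qquad N=6r(2r+1)q.
\]
The elements $\kappa,\lambda$ of $[N]$ are called \emph{colours}. We introduce the
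following symbols:
\begin{itemize}
\item an $\ell$-ary symbol $C_\kappa$ for each colour $\kappa$;
\item an $(\ell-1)$-ary \emph{table symbol} $T_{\kappa\lambda\alpha}$ for all
colours $\kappa,\lambda$ and all $\alpha\in\Lambda$;
\item a $d$-ary symbol $P_d$ for each $d$ with $2\leq d\leq\ell-1$.
\end{itemize}
For a Boolean combination $\chi$ of atoms in $\Lambda$ and a word $y$ of $\ell-1$
variables, $\chi_{\kappa\lambda}(y)$ is obtained by replacing each atom $\alpha$ by
$T_{\kappa\lambda\alpha}(y)$. The truth value that the tables \emph{predict} for
$\chi$ is expressed by
\[
\chi^\circ:=\bigvee_{\kappa,\lambda}\bigl(C_\kappa(x_1\cdots x_\ell)\wedge
C_\lambda(x_{\ell+1}\cdots x_2)\wedge\chi_{\kappa\lambda}(x_2\cdots x_\ell)\bigr).
\]
This formula has $\ell+1$ variables. It will occur in the axioms only after a
substitution that leaves at most $\ell$.

The \emph{table axioms} are the universal closures of the following formulae, for
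all colours $\kappa,\lambda$, all $\alpha\in\Lambda$ and all $i\in[r]$.
\begin{enumerate}
\item\label{axcol} Exactly one of the atoms
$C_1(x_1\cdots x_\ell),\ldots,C_N(x_1\cdots x_\ell)$ holds.
\item\label{axrev} Tables respect reversal:
\[
T_{\kappa\lambda\alpha}(x_2\cdots x_\ell)\leftrightarrow
T_{\lambda\kappa\tilde\alpha}(x_\ell\cdots x_2).
\]
\item\label{axshort} Tables are correct on short atoms. If $x_{\ell+1}$ does not
occur in $\alpha$:
\[
C_\kappa(x_1\cdots x_\ell)\to
\bigl(T_{\kappa\lambda\alpha}(x_2\cdots x_\ell)\leftrightarrow\alpha\bigr).
\]
\item\label{axall} Every entry satisfies the universal conjunct:
$\delta_{\kappa\lambda}(x_2\cdots x_\ell)$.
\item\label{axwit} Every colour has witnesses:
\[
\exists x_\ell\bigvee_{\mu\in[N]}\bigl(C_\mu(x_\ell\cdots x_1)\wedge
(\gamma_i)_{\kappa\mu}(x_1\cdots x_{\ell-1})\bigr).
\]
\item\label{axpal} Each $P_d$ holds of all palindromes: $P_d(\bx^f)$, where
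$f(t)=\min\{t,d+1-t\}$.
\item\label{axdef} Tables respect defects. Let $D$ be any set of pairs $(j,k)$ with
$2\leq j<k\leq\ell$. If $\alpha=p(\bx^f)$ and $\beta=p(\bx^g)\in\Lambda$ satisfy
$(f(t),g(t))\in D^*$ for all $t$:
\[
\bigwedge_{(j,k)\in D}P_{k-j+1}(x_j\cdots x_k)\to
\bigl(T_{\kappa\lambda\alpha}(x_2\cdots x_\ell)\leftrightarrow
T_{\kappa\lambda\beta}(x_2\cdots x_\ell)\bigr).
\]
\end{enumerate}
The remaining axioms concern non-primitive words. In them, $h$ ranges over the
adjacent maps from $[\ell+1]$ to $[\ell]$.
\begin{enumerate}\setcounter{enumi}{7}
\item\label{axsuball} $\delta^h$.
\item\label{axold} $(\alpha\leftrightarrow\alpha^\circ)^h$, provided that
$h(\ell+1)\in h([\ell])$.
\item\label{axnew} $\exists x_\ell\,\gamma_i^h$, provided that $h(\ell+1)=\ell$ and
$\ell\notin h([\ell])$.
\end{enumerate}
We denote the conjunction of the table axioms by $\Ax(\varphi)$.

The proviso in axiom~\ref{axold} matters. A bounded table cannot be correct on all
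non-primitive words. For example, the words $accb$ carry arbitrary information
about the triples $acb$. Axiom~\ref{axnew} supplies the witnesses in these cases.

\begin{lemma}\label{size}
After merging its universal conjuncts, $\Ax(\varphi)$ is a normal form sentence of
$\AF^\ell$. It can be computed in time $2^{O(|\varphi|^2)}$.
\end{lemma}
\begin{proof}
All atoms are adjacent $\ell$-atoms. Axioms \ref{axwit} and \ref{axnew} have the
prefix $\forall x_1\ldots\forall x_{\ell-1}\exists x_\ell$, and the others are
universal. We have $N=2^{O(|\varphi|^2)}$. There are at most $2^{\ell^2}$ sets $D$
and at most $\ell\cdot 3^\ell$ maps $h$.
\end{proof}

\begin{lemma}\label{expand}
Every model $\fA$ of $\varphi$ expands to a model of $\Ax(\varphi)$.
\end{lemma}
\begin{proof}
Let $P_d$ hold of exactly the palindromes of length $d$. We define the colours and
tables separately for each set $\{m,\tilde m\}$ with $m\in A^{\ell-1}$. Below, $n$
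ranges over this set.

Put $a\sim a'$ if the following hold for all $n$, all $\alpha\in\Lambda$ and all
letters $c$ of $m$:
\begin{itemize}
\item $a=c$ iff $a'=c$;
\item $\fA\models\alpha[ana]$ iff $\fA\models\alpha[a'na']$;
\item $\fA\models\alpha[anc]$ iff $\fA\models\alpha[a'nc]$.
\end{itemize}
There are at most $q$ classes, and each letter of $m$ is alone in its class. For
each $n$ and each $i\in[r]$, choose $g_{n,i}:A\to A$ such that
$\fA\models\gamma_i[a\,n\,g_{n,i}(a)]$ for all $a$. Apply Lemma~\ref{compress} to
these at most $2r$ maps. It gives $W$, $\pi$ and $\sigma$ with $|W|\leq N$.

Fix a surjection $e:[N]\to W$. Give the word $an$ the least colour $\kappa$ with
$e(\kappa)=\pi(a)$. Let
\[
T_{\kappa\lambda\alpha}\text{ hold of }n\quad\text{iff}\quad
\fA\models\alpha[a'nb'],\text{ where }(a',b')=\sigma(e(\kappa),e(\lambda)).
\]

Axioms \ref{axcol} and \ref{axpal} are immediate, and axioms \ref{axsuball} and
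\ref{axnew} follow from $\varphi$. Axiom~\ref{axrev} holds because
$\sigma(e(\lambda),e(\kappa))=(b',a')$. Each table entry describes an actual word
$w=a'nb'$ of $\fA$, which gives axiom~\ref{axall}. It also gives
axiom~\ref{axdef}, since the premise of that axiom implies $w^f=w^g$.

For axiom~\ref{axshort}, suppose $an$ has colour $\kappa$. Then
$a'\sim e(\kappa)\sim a$. An atom without $x_{\ell+1}$ thus has the same value at
$a'nb'$, at $a'na'$ and at $ana$.

For axiom~\ref{axwit}, let $u=e(\kappa)$ and take $v\in W$ with
$\sigma(u,v)=(u,g_{n,i}(u))$. The colour $\mu$ of $v\tilde n$ satisfies
$e(\mu)=\pi(v)=v$. Hence $(\gamma_i)_{\kappa\mu}$ holds of $n$.

For axiom~\ref{axold}, we must consider words $anb$ in which $b=a$ or $b$ is a
letter of $n$. The predicted value of $\alpha$ is its value at $a'nb'$, where
$(a',b')=\sigma(\pi(a),\pi(b))$. We have $a'\sim a$. If $b=a$, then $b'=a'$. If
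$b$ is a letter of $n$, then $b'=b$. In both cases the definition of $\sim$ shows
that $\alpha$ has the same value at $a'nb'$ and at $anb$.
\end{proof}

\section{Reducing adjacent satisfiability to two-variable satisfiability}
\label{reducing}

The next lemma removes one variable. It changes neither the domain nor any
relation of arity at most $\ell$.

\begin{lemma}\label{step}
Let $\ell\geq 2$, let $\varphi$ be a normal form sentence of $\AF^{\ell+1}$, and
let all symbols of $\tau$ have arity at most $\ell$. For every $\tau$-structure
$\mathfrak{M}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathfrak{M}$ expands to a model of $\varphi$.
\item[(b)] $\mathfrak{M}$ expands to a model of $\Ax(\varphi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Lemma~\ref{expand} shows that (a) implies (b). The converse is proved in
Appendix~\ref{appstep}.
\end{proof}

\begin{theorem}\label{collapse}
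Let $\tau$ be binary. Every sentence of $\AF$ can be effectively translated into a
$\tau$-equivalent sentence of $\FOt$ with only unary and binary symbols. For each
fixed $k\geq 2$, the translation of $\AF^k$ takes $(k-2)$-fold exponential time.

Consequently, for every binary class $\cK$, satisfiability of $\AF$ over $\cK$ is
decidable if and only if satisfiability of $\FOt$ over $\cK$ is decidable.
\end{theorem}
\begin{proof}
Given a sentence of $\AF^k$, apply Proposition~\ref{normalform}. Then apply the
operation $\Ax$ for $\ell=k-1,\ldots,2$, and finally Proposition~\ref{arity}.
Lemma~\ref{step} gives $\tau$-equivalence and Lemma~\ref{size} the time bound.
Sentences that are $\tau$-equivalent are satisfiable over the same classes of
$\tau$-structures, so $\AF$ reduces to $\FOt$ over $\cK$. Conversely, the Scott
normal form \cite{GKV97} of an $\FOt$-sentence is $\tau$-equivalent to it and
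belongs to $\AF^2$.
\end{proof}

Nothing is assumed about $\cK$ here. It need not be axiomatizable or closed under
any operation, and it may consist of a single structure.

\begin{corollary}\label{list}
Satisfiability of $\AF$ is decidable over each of the following classes:
\begin{enumerate}
\item all structures, and all finite structures, with two linear orders;
\item finite structures with two linear orders and the successor relation of one
of them;
\item all structures, and all finite structures, with two equivalence relations;
\item finite structures with one transitive relation.
\end{enumerate}
\end{corollary}
\begin{proof}
The logic $\FOt$, with arbitrary further unary and binary symbols, is decidable
over these classes. See \cite{TZ22,ZH16} for the first item, \cite{ZH16} for the
second, \cite{KMPT14} for the third and \cite{PH18} for the fourth.
\end{proof}

The recent preprint \cite{Trans26} states that $\FOt$ with one transitive relation
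is decidable over arbitrary structures as well. Theorem~\ref{collapse} carries
that result over to $\AF$ in the same way.

We record two more consequences. A sentence that uses $<$ is
\emph{order-invariant} if, on finite structures, its truth does not depend on which
linear order interprets $<$. We write $\mathrm{C}^2$ for two-variable logic with
counting quantifiers, over unary and binary symbols.

\begin{corollary}\leavevmode
\begin{enumerate}
\item Order-invariance of $\AF$-sentences is decidable.
\item Satisfiability and finite satisfiability are decidable for conjunctions
$\varphi\wedge\chi$ of sentences $\varphi\in\AF$ and $\chi\in\mathrm{C}^2$, which
may share symbols.
\end{enumerate}
\end{corollary}
\begin{proof}
As in \cite{ZH16}, a sentence $\varphi(<)$ fails to be order-invariant iff
$\varphi(<_1)\wedge\neg\varphi(<_2)$ has a finite model with two linear orders.
This sentence is adjacent, so Corollary~\ref{list} applies. For the second claim,
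translate $\varphi$ with $\tau$ the vocabulary of $\chi$. The conjunction becomes a
sentence of $\mathrm{C}^2$, for which both problems are decidable \cite{PH05}.
\end{proof}

Theorem~\ref{collapse} and \cite{Otto01} place $\AF^k$ over linear orders in
$(k-1)$-\NExp. One exponential can be saved. When the third variable is removed,
the table symbols are unary, and they create doubly exponentially many $1$-types.
However, no axiom compares the tables of two different elements. We use this to
show that exponentially many $1$-types suffice. The decision procedure is as
follows.
\begin{enumerate}
\item Reduce the input to a normal form sentence $\varphi$ of $\AF^3$, and compute
$\Ax(\varphi)$.
\item Guess a finite linear order of size exponential in $|\varphi|$. Label it
with information about elements and pairs, and mark some intervals for infinite
repetition.
\item Check that the order so described lies in the given class and can be
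completed to a model of $\Ax(\varphi)$.
\end{enumerate}

\begin{theorem}\label{ordered}
Let $\cK\in\{\cO,\WO,\Ofin\}$. For every $k\geq 3$, satisfiability of $\AF^k$ over
$\cK$ is in $(k-2)$-\NExp. For $k=3$ it is \NExp-complete.
\end{theorem}
\begin{proof}
Satisfiability of $\FOt$-sentences in Scott normal form is \NExp-hard, and these
sentences have the finite model property \cite{GKV97}. Any finite model can be
ordered, so the lower bound follows. The upper bound is proved in
Appendix~\ref{appordered}.
\end{proof}

\section{Undecidable extensions}\label{undecidable}

If a built-in relation is ternary, Lemma~\ref{step} still reduces $\AF$ to
$\AF^3$. We show that the last step, from three variables to two, can fail.

A linear order $<$ \emph{induces} the ternary relation $\Cyc$ that holds of $abc$
iff $a<b<c$ or $b<c<a$ or $c<a<b$. A \emph{cyclic order} is a relation induced by
some linear order. It holds only of triples of distinct elements, so every
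$\Cyc$-atom with at most two variables is false. Hence $\FOt$ is decidable over
cyclic orders. The following theorem is proved in Appendix~\ref{appcyclic} by a
reduction from tiling.

\begin{theorem}\label{cyclic}
Satisfiability of $\AF^4$ over the class of cyclic orders is undecidable.
\end{theorem}

By Lemma~\ref{step} with $\ell=3$, even $\AF^3$ is undecidable over this class.
Thus Theorem~\ref{collapse} fails for ternary relations as soon as a third variable
is available.

\section{Conclusion}

We have shown that the adjacent fragment and $\FOt$ are decidable over exactly the
same classes of binary structures, and that this fails for ternary structures. Any
further decidability result for $\FOt$ with binary built-in relations will apply to
$\AF$, provided that it allows additional binary symbols.

For linear orders, well-orders and finite linear orders, we have also shown that
$\AF^3$ is no harder than $\FOt$. We have not proved matching lower bounds for
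$k\geq 4$. It would be interesting to know whether the third variable is also free
of cost with two linear orders or two equivalence relations.

\appendix

\section{Proof of Lemma \ref{step}}\label{appstep}

It remains to prove that (b) implies (a). Let $\fA$ be an expansion of
$\mathfrak{M}$ that satisfies $\Ax(\varphi)$. We construct a model $\fB$ of
$\varphi$ with the same domain. It will follow the tables on primitive words of
length $\ell+1$ and agree with $\fA$ on the other words of that length.

\subsection{Defining the structure}

Let $p$ be a symbol of $\varphi$ and $z$ a tuple of the corresponding length. If
$z$ has primitive length $\ell+1$, we put $z\in p^{\fB}$ iff there are a primitive
word $w\in A^{\ell+1}$ and an atom $\alpha=p(\bx^f)\in\Lambda$ such that
\[
z=w^f\quad\text{and}\quad\fA\models\alpha^\circ[w].
\]
In every other respect $\fB$ agrees with $\fA$. A tuple of length at most $\ell$
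has primitive length at most $\ell$. Therefore $\fB$ is an expansion of
$\mathfrak{M}$.

\begin{lemma}\label{values}
Let $w\in A^{\ell+1}$, and let $\chi$ be a Boolean combination of atoms in
$\Lambda$.
\begin{enumerate}
\item[(i)] If $w$ is not primitive, then $\fB\models\chi[w]$ iff
$\fA\models\chi[w]$.
\item[(ii)] If $w$ is primitive, then $\fB\models\chi[w]$ iff
$\fA\models\chi^\circ[w]$.
\end{enumerate}
\end{lemma}
\begin{proof}
By axiom~\ref{axcol}, the operation $\chi\mapsto\chi^\circ$ commutes with the
Boolean connectives in $\fA$. So it suffices to consider an atom
$\alpha=p(\bx^f)\in\Lambda$. If $w$ is not primitive, then $w^f$ has primitive
length at most $\ell$. This proves (i).

Now let $w$ be primitive. By axiom~\ref{axrev}, for all $\beta\in\Lambda$ and
$v\in A^{\ell+1}$,
\begin{equation}\label{sym}
\fA\models\beta^\circ[v]\quad\text{iff}\quad
\fA\models\tilde\beta^\circ[\tilde v].
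\end{equation}

Suppose first that $f$ is not surjective. This covers all equality atoms, as
$\ell+1\geq 3$. Then $w^f$ has primitive length at most $\ell$, so $\fA$ and $\fB$
agree on $\alpha$ at $w$. Since the image of $f$ is an interval, $\alpha$ omits
$x_{\ell+1}$ or $x_1$. In the first case axiom~\ref{axshort} gives
$\fA\models(\alpha\leftrightarrow\alpha^\circ)[w]$. In the second case, apply
axiom~\ref{axshort} to $\tilde\alpha$ and $\tilde w$, and use \eqref{sym}.

Suppose next that $f$ is surjective. Then $w$ is a primitive generator of $w^f$.
If $\fA\models\alpha^\circ[w]$, then $\fB\models\alpha[w]$ by definition.
Conversely, let $\fB\models\alpha[w]$. There are then a primitive
$v\in A^{\ell+1}$ and an atom $\beta=p(\bx^g)\in\Lambda$ with $v^g=w^f$ and
$\fA\models\beta^\circ[v]$. The map $g$ is surjective, because $v^g$ has primitive
length $\ell+1$. By Theorem~\ref{words}(i), $v$ is $w$ or $\tilde w$. By
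\eqref{sym} we may replace $v,\beta$ by $\tilde v,\tilde\beta$, so we can assume
$v=w$.

Let $D$ be the set of defects of $w$. Theorem~\ref{words}(ii) gives
$(f(t),g(t))\in D^*$ for all $t$. As $w$ is primitive, each $(j,k)\in D$ satisfies
$2\leq j<k\leq\ell$. By axiom~\ref{axpal}, $P_{k-j+1}$ holds of $w_j\cdots w_k$.
Axiom~\ref{axdef} now shows that $\alpha^\circ$ and $\beta^\circ$ have the same
value at $w$. Hence $\fA\models\alpha^\circ[w]$.
\end{proof}

\subsection{Verifying the conjuncts}

Every non-primitive $w\in A^{\ell+1}$ can be written as $u^h$ with $u\in A^\ell$
and $h:[\ell+1]\to[\ell]$ adjacent. Indeed, we can pad a shorter generator with
arbitrary elements. Conversely, no word of this form is primitive.

Consider the universal conjunct and a word $w\in A^{\ell+1}$. If $w$ is primitive,
then $\fB\models\delta[w]$ by axiom~\ref{axall} and Lemma~\ref{values}(ii).
Otherwise this follows from axiom~\ref{axsuball} and Lemma~\ref{values}(i).

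Consider now $i\in[r]$ and a word $am\in A^\ell$. Apply axiom~\ref{axwit} to $m$
and the colour of $am$. It gives an element $b$ such that
$\fA\models\gamma_i^\circ[amb]$. If $amb$ is primitive, then
$\fB\models\gamma_i[amb]$ by Lemma~\ref{values}(ii). Otherwise write $amb=u^h$ as
above. There are two cases.

\smallskip\noindent
\textbf{Case $h(\ell+1)\in h([\ell])$.} By axiom~\ref{axold}, every atom of
$\Lambda$ has its predicted value at $amb$ in $\fA$. Hence
$\fA\models\gamma_i[amb]$, and Lemma~\ref{values}(i) gives
$\fB\models\gamma_i[amb]$.

\smallskip\noindent
\textbf{Case $h(\ell+1)\notin h([\ell])$.} The set $h([\ell])$ is an interval, so
$h(\ell+1)$ lies above it or below it. After reversing $u$ and reflecting $h$ if
necessary, it lies above. Delete the letters of $u$ after position $h(\ell+1)$, add
equally many on the left, and shift $h$ accordingly. Now $h(\ell+1)=\ell$ and
$\ell\notin h([\ell])$. Axiom~\ref{axnew} gives an element $b'$ such that
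$\gamma_i$ holds in $\fA$ at
\[
(u_1\cdots u_{\ell-1}b')^h=amb'.
\]
This word is not primitive, so $\fB\models\gamma_i[amb']$ by
Lemma~\ref{values}(i).

\smallskip
Thus $\fB\models\varphi$, and Lemma~\ref{step} is proved.\qed

\section{Proof of Theorem \ref{ordered}}\label{appordered}

By Proposition~\ref{normalform} and Lemmas \ref{size} and \ref{step}, a sentence of
$\AF^k$ can be converted in $(k-3)$-fold exponential time into a
$\{<\}$-equivalent normal form sentence $\varphi$ of $\AF^3$. It therefore suffices
to decide in \NExp{} whether such a $\varphi$ is satisfiable over $\cK$. We may
assume that $<$ occurs in $\varphi$.

\subsection{Links and profiles}

Let $\psi$ be the result of applying Proposition~\ref{arity} to $\Ax(\varphi)$.
Here $\ell=2$, so the table symbols are unary and the colour symbols are binary.
Every atom of $\Ax(\varphi)$ with a symbol of $\varphi$ has the form $\alpha^h$,
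where $\alpha\in\Lambda$ and $h:[3]\to[2]$. Hence $\psi$ has only polynomially many
symbols besides the table and colour symbols.

In each table axiom, all table symbols are applied to one and the same variable. In
axiom~\ref{axold} this variable is $x_{h(2)}$. In the existential
axiom~\ref{axwit} it is $x_1$, and axiom~\ref{axnew} has no table symbols. Swap the
two variables in universal axioms where necessary. Then $\psi$ takes the form
$\forall x_1\,\theta$, where $\theta$ is a conjunction of formulae
$\forall x_2\,\chi$ and $\exists x_2\,\chi$ with $\chi$ quantifier-free, and
\emph{table symbols are applied only to $x_1$}.

A \emph{link} is an atomic type of two distinct elements $x_1,x_2$ in the
vocabulary of $\psi$ without the table symbols. We require that each of the four
pairs $x_ix_j$ has exactly one colour, and that exactly one of $x_1<x_2$ and
$x_2<x_1$ holds. The link is \emph{upward} in the former case and \emph{downward}
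in the latter. Let $\Xi$ be the set of links and $M=|\Xi|$. Then $M\geq 2$, and
$M$ is at most exponential in $|\varphi|$. Swapping the variables in a link $\xi$
gives a link $\xi^{-1}$.

A \emph{network} is a nonempty linear order $X$ with a link $\link(u,v)$ for all
distinct $u,v\in X$. We require that $\link(v,u)=\link(u,v)^{-1}$, and that
$\link(u,v)$ is upward iff $u<v$. The \emph{profile} of $u$ is
\[
S(u)=\{\link(u,v)\mid v\neq u\}.
\]

Every linearly ordered model of $\psi$ gives a network. The truth of $\theta$ at an
element is determined by its profile and its atomic $1$-type, table symbols
included. Call a set $S\subseteq\Xi$ \emph{good} if there is a $1$-type $t$ with
the following properties: it contains $\neg\,x_1<x_1$, it agrees with the
$x_1$-part of every link in $S$, and $t$ and $S$ together make $\theta$ true. Given
$t$ and $S$, this can be checked in exponential time.

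In a linearly ordered model of $\psi$, all profiles are good. Conversely, take a
network with good profiles and choose a suitable $1$-type for each element. These
types agree with the links at both ends, so together they define a model of $\psi$.
Hence \emph{$\varphi$ is satisfiable over $\cK$ iff some network whose order lies
in $\cK$ has only good profiles.}

\subsection{Sketches}

A \emph{partial network} is a nonempty, at most countable linear order $X$ with a
set $S(u)\subseteq\Xi$ for each $u\in X$ and a partial function $\link$. Whenever
$\link(u,v)$ is defined, so is $\link(v,u)$, and it equals $\link(u,v)^{-1}$.

A link $\xi$ \emph{fits} a pair $(u,v)$ of distinct elements if $\xi\in S(u)$,
$\xi^{-1}\in S(v)$, and $\xi$ is upward iff $u<v$. A \emph{demand} is a pair
$(u,\xi)$ with $\xi\in S(u)$. It is \emph{met} if $\link(u,v)=\xi$ for some $v$. A
partial network is \emph{completable} if the following hold.
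\begin{enumerate}
\item[(C1)] Every defined link fits its pair.
\item[(C2)] For every pair of distinct elements, some link fits it.
\item[(C3)] For every unmet demand $(u,\xi)$, there are infinitely many $v$ such
that $\xi$ fits $(u,v)$ and $\link(u,v)$ is undefined.
\end{enumerate}

\begin{lemma}\label{complete}
A completable partial network extends to a network on the same order in which each
$u$ has profile $S(u)$.
\end{lemma}
\begin{proof}
List the unmet demands in a sequence of length at most $\omega$, and meet them one
at a time. At each step only finitely many new pairs have been used, so (C3)
provides a free one. Then fill in the remaining pairs by (C2). All links fit, so
the profile of $u$ is contained in $S(u)$. All demands are met, so it equals
$S(u)$.
\end{proof}

A \emph{sketch} is a finite partial network with some pairwise disjoint intervals,
each marked $\omega$ or $\omega^*$. The elements of these intervals are called
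\emph{marked}. No link may be defined between two marked elements.

The \emph{unfolding} of a sketch replaces each marked interval by infinitely many
consecutive copies of it. The copies are ordered like the positive integers for
$\omega$, and like the negative integers for $\omega^*$. A copy of $z$ inherits
$S(z)$ and the links between $z$ and the unmarked elements. The unfolding is finite
iff no interval is marked. It is well-ordered iff no interval is marked $\omega^*$.

\begin{lemma}\label{check}
Whether the unfolding of a sketch is completable can be decided in time polynomial
in $M$ and the size of the sketch.
\end{lemma}
\begin{proof}
Conditions (C1) and (C2) concern pairs, so two copies of each marked interval
suffice to check them. For (C3), let $u$ be an unmarked element $z$ or a copy of a
marked element $z$. Whether a demand of $u$ is met can be read from the sketch. Let
$z'$ be marked. If $z$ and $z'$ lie in the same marked interval, then infinitely
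many copies of $z'$ lie above $u$ iff the mark is $\omega$. Otherwise this happens
iff $z<z'$. The case of copies below $u$ is symmetric. The links from $u$ to these
copies are all defined or all undefined, as in the sketch. So (C3) is checked by
trying all $z$, $\xi$ and $z'$.
\end{proof}

\subsection{Finding a small sketch}

A network may have $2^M$ different profiles, so we cannot keep a representative of
each. We keep extreme representatives for each link instead.

\begin{lemma}\label{small}
For every network whose order lies in $\cK$, there is a sketch with at most $7M^3$
elements such that its unfolding is completable and has its order in $\cK$, and
each of its sets $S(z)$ is a profile of the network.
\end{lemma}
\begin{proof}
Let $X$ be the network. For each $u\in X$ and $\xi\in S(u)$, fix a \emph{witness}
$g(u,\xi)$ with $\link(u,g(u,\xi))=\xi$. Closing one element under witnesses gives
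a subnetwork in which all elements keep their profiles. As $\cK$ is closed under
suborders, we may assume that $X$ is at most countable.

\smallskip\noindent
\textbf{1. Extreme elements.} For a link $\xi$, let
$Y_\xi=\{v\in X\mid\xi^{-1}\in S(v)\}$. In the context of $\xi$, the word
\emph{beyond} means above if $\xi$ is upward, and below if $\xi$ is downward. Note
that $g(u,\xi)$ belongs to $Y_\xi$ and lies beyond $u$.

Let $E_\xi$ consist of the elements of $Y_\xi$ that have fewer than $2M$ elements
of $Y_\xi$ beyond them. Then $|E_\xi|\leq 2M$, and all of $E_\xi$ lies beyond all
of $Y_\xi\setminus E_\xi$. Call $\xi$ \emph{open} if $|E_\xi|<2M$ and
$E_\xi\neq Y_\xi$. In that case every element of $Y_\xi\setminus E_\xi$ has another
element of this set beyond it, since otherwise it would belong to $E_\xi$. So no
link is open if $X$ is finite, and no downward link is open if $X$ is well-ordered.

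\smallskip\noindent
\textbf{2. The finite part.} Let $E=\bigcup_\xi E_\xi$, so $|E|\leq 2M^2$. Call an
element \emph{popular} if it is a witness of more than $M$ members of $E$. The
members of $E$ have at most $2M^3$ demands, so at most $2M^2$ elements are popular.
Let $K$ consist of $E$ and the popular elements. Let $F$ consist of $K$, the
witnesses of the members of $K$, and one arbitrary element of $X$. Then
\[
|F|\leq 4M^2(M+1)+1.
\]

\smallskip\noindent
\textbf{3. Redirecting demands.} We turn $X$ into a partial network with the same
sets $S(u)$. Keep the link between $u$ and $g(u,\xi)$ whenever $u\in K$ or
$g(u,\xi)\in E$. Erase all other links.

Let $v\notin K$, and consider in turn the demands $(v,\xi)$ with
$g(v,\xi)\notin E$. For such a demand, $g(v,\xi)\in Y_\xi\setminus E_\xi$. If $\xi$
is open, we do nothing. Otherwise $|E_\xi|=2M$. All of $E_\xi$ lies beyond
$g(v,\xi)$ and hence beyond $v$, so $\xi$ fits $(v,e)$ for every $e\in E_\xi$.

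We count the members of $E$ already linked to $v$. At most $M$ of them have $v$ as
a witness, because $v$ is not popular. At most $M-1$ more serve the other demands
of $v$. So some $e\in E_\xi$ is not yet linked to $v$, and we put
$\link(v,e)=\xi$. Different elements $v\notin K$ use different pairs, so these
choices do not conflict.

Now every defined link fits and has an end in $K$. Every demand is met by a link to
an element of $F$, except possibly the demands $(v,\xi)$ such that
\begin{equation}\label{left}
v\notin K,\qquad \xi\text{ is open},\qquad g(v,\xi)\in Y_\xi\setminus E_\xi.
\end{equation}

\smallskip\noindent
\textbf{4. The infinite part.} Let $\xi$ be open. Classify the elements of
$Y_\xi\setminus E_\xi$ by their profile and their current links to $K$. There are
finitely many classes, and $X$ is countable. So some class contains a strictly
monotone sequence $Q_\xi$ that eventually passes beyond every element of
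$Y_\xi\setminus E_\xi$. It is increasing if $\xi$ is upward and decreasing
otherwise. Every infinite subsequence of $Q_\xi$ has the same properties.

Put two increasing sequences in the same \emph{group} if they have the same upper
bounds in $X$. Do likewise for decreasing sequences and lower bounds. Two sequences
from different groups have tails one of which lies entirely below the other. Also,
each element of $F$ lies entirely above or entirely below some tail of any given
sequence. Discard enough initial terms to achieve all these separations. Within
each group, then pick terms from its sequences in rotation, each term beyond the
previous one. Discard all other terms.

Let $X'$ consist of $F$ and the remaining terms. Each group forms an interval of
$X'$ that repeats a finite pattern $\omega$ or $\omega^*$ times. Its elements are
linked only to $K$, and in the same way in each repetition. Thus $X'$ is the
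unfolding of a sketch with at most $|F|+M\leq 7M^3$ elements. Being a suborder of
$X$, it lies in $\cK$.

Condition (C1) was noted above. Condition (C2) holds because the original link of
any pair fits it. An unmet demand $(v,\xi)$ of $X'$ satisfies \eqref{left}.
Infinitely many terms of $Q_\xi$ in $X'$ lie beyond $g(v,\xi)$, and hence beyond
$v$. For each such term $y$, the link $\xi$ fits $(v,y)$. Moreover $\link(v,y)$ is
undefined, as neither $v$ nor $y$ is in $K$. This gives (C3).
\end{proof}

The algorithm computes $\psi$ and $\Xi$. It guesses a sketch with at most $7M^3$
elements, and a $1$-type for each element. It checks that these types show the sets
$S(z)$ to be good, that the marks are allowed for $\cK$, and that the unfolding is
completable. By Lemma~\ref{check} this takes time exponential in $|\varphi|$. The
algorithm is sound by Lemma~\ref{complete} and complete by Lemma~\ref{small}. This
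proves Theorem~\ref{ordered}.\qed

\section{Proof of Theorem \ref{cyclic}}\label{appcyclic}

An instance of the \emph{tiling problem} is a finite set $\Delta$ with two
relations $R_H,R_V\subseteq\Delta^2$. A \emph{tiling} is a map
$t:\mathbb{N}^2\to\Delta$ such that $(t(i,j),t(i+1,j))\in R_H$ and
$(t(i,j),t(i,j+1))\in R_V$ for all $i,j$. It is undecidable whether a tiling exists
\cite{Ber66}. As in \cite{Otto01,IK18}, we force every model to contain a
homomorphic image of the grid. As in \cite{IK18}, the horizontal relation is made
the successor of an order by a universal axiom with three variables.

We use auxiliary binary symbols $<$, $H$ and $V$. Only $\Cyc$ is built in. Let
$\eta_<$ say that for all $x_1,x_2$ exactly one of $x_1<x_2$, $x_1=x_2$ and
$x_2<x_1$ holds, and that
\[
\exists x_1\forall x_2\;x_1\leq x_2\quad\text{and}\quad
\forall x_1x_2x_3\,\bigl(x_1<x_2\wedge x_2<x_3\to\Cyc(x_1x_2x_3)\bigr).
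\]
Consider a model of $\eta_<$ in which $\Cyc$ is a cyclic order, and let $o$ be the
element given by the existential axiom. Cutting the cyclic order at $o$ gives a
linear order $\prec$ that induces it. Here $o$ comes first, and $a\prec b$ iff
$\Cyc(oab)$ for $a,b\neq o$. The axioms show that $a<b$ implies $a\prec b$. Both
relations orient every pair of distinct elements, so they coincide.

We can now compare variables at distance two. Let $L(x_1x_2x_3)$ be the adjacent
formula
\begin{align*}
&(x_1<x_2\wedge x_2\leq x_3)\ \vee\ (x_1\leq x_2\wedge x_2<x_3)\\
\vee\ &\Bigl(\Cyc(x_3x_2x_1)\wedge
\bigl((x_2<x_1\wedge x_2<x_3)\vee(x_1<x_2\wedge x_3<x_2)\bigr)\Bigr).
\end{align*}
Then $L(abc)$ holds iff $a<c$. The first line covers the case where $b$ lies weakly
between $a$ and $c$. If $b$ is strictly below both or strictly above both, then
$a<c$ is equivalent to $\Cyc(cba)$.

Let $\eta$ be the conjunction of $\eta_<$ and the following sentences of $\AF^4$.
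\begin{align*}
\eta_1&:\ \forall x_1\exists x_2\,H(x_1x_2)\ \wedge\
\forall x_1\exists x_2\,V(x_1x_2)\\
\eta_2&:\ \forall x_1x_2x_3\,\bigl(H(x_1x_2)\to
x_1<x_2\wedge\neg(L(x_1x_2x_3)\wedge x_3<x_2)\bigr)\\
\eta_3&:\ \forall x_1x_2x_3x_4\,\bigl(V(x_1x_2)\wedge V(x_3x_4)\to
(L(x_1x_2x_3)\leftrightarrow L(x_2x_3x_4))\bigr)\\
\eta_4&:\ \forall x_1x_2x_3\exists x_4\,\bigl(V(x_1x_2)\wedge x_2<x_3\to
V(x_4x_3)\bigr)
\end{align*}
Let $\eta_\Delta\in\AF^2$ say that unary predicates indexed by $\Delta$ partition
the domain, and that the labels of $H$-pairs lie in $R_H$ and those of $V$-pairs in
$R_V$. We claim that $\eta\wedge\eta_\Delta$ is satisfiable over cyclic orders iff
a tiling exists.

Suppose a tiling exists. Order $\mathbb{N}^2$ lexicographically, comparing the
second coordinates first, and take the induced cyclic order. Let $H$ and $V$ be the
graphs of the maps $(i,j)\mapsto(i+1,j)$ and $(i,j)\mapsto(i,j+1)$. The first map
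is the successor function. The second is strictly increasing, and its range is
closed upwards. So $\eta$ holds, and the tiling provides a labelling that satisfies
$\eta_\Delta$.

Conversely, take a model of $\eta\wedge\eta_\Delta$ over a cyclic order. By
$\eta_1$ and $\eta_2$, every element $a$ has an immediate successor $s(a)$, and $H$
is the graph of $s$. By $\eta_1$ and $\eta_3$, the relation $V$ is the graph of a
strictly increasing function $v$. By $\eta_4$, the range of $v$ is closed upwards.

Given $a$, there is therefore an element $b$ with $v(b)=s(v(a))$. Since
$v(a)<v(b)$, we have $s(a)\leq b$. Hence
\[
v(a)<v(s(a))\leq v(b)=s(v(a)),
\]
and so $v(s(a))=s(v(a))$. Thus $s$ and $v$ commute. Assigning to $(i,j)$ the label
of $s^i(v^j(o))$ now gives a tiling. This proves Theorem~\ref{cyclic}.\qed

\end{document}
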